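\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Liouville's theorem on Alexandrov spaces]{A short proof of Liouville's theorem on Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovitch, Lytchak and Petrunin proved that the geodesic flow exists almost everywhere and preserves the Liouville measure on Alexandrov spaces with vanishing metric-measure boundary, and that convex hypersurfaces belong to this class. We give short proofs of both results. A further computation in a chart extends the conclusion to all Alexandrov spaces without boundary, which recovers a theorem of Bru\`e, Mondino and Semola without the theory of RCD spaces.
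\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and application}
A geodesic in an Alexandrov space may fail to extend, even if the space has no boundary. Perelman and Petrunin \cite{PP} asked whether infinite geodesics are nevertheless abundant. For convex hypersurfaces, the answer was found by Kapovitch, Lytchak and Petrunin.

We say that an Alexandrov space has the \emph{Liouville property} if almost every tangent vector is the velocity of a geodesic defined on all of $\R$, and the resulting flow preserves the Liouville measure. Such a geodesic is always unique.

\begin{thm}[{\cite[Theorem 1.1]{KLP}}]\label{thm:first}
The boundary of any convex body in $\R^{n+1}$, with its intrinsic metric, has the Liouville property.
\end{thm}

The purpose of this note is to simplify the proofs of this theorem and of the general criterion behind it.

\subsection{Metric-measure boundary}
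Let $X$ be an $n$-dimensional Alexandrov space and let $\omega_n$ be the volume of the unit ball in $\R^n$. Following \cite{KLP}, set
\[
b_r(x)=\HH^n(B(x,r)),\qquad v_r=1-\frac{b_r}{\omega_n\cdot r^n},\qquad \V_r=v_r\cdot\HH^n .
\]

\begin{defn}
The space $X$ has \emph{vanishing mm-boundary} if $\frac1r\int\psi\,d\V_r\to0$ as $r\to0$, for every continuous function $\psi$ with compact support.
\end{defn}

Here is the central result of \cite{KLP}.

\begin{thm}[{\cite[Theorem 1.6]{KLP}}]\label{thm:main}
Every Alexandrov space with vanishing mm-boundary has the Liouville property.
\end{thm}

Theorem~\ref{thm:first} follows from it and from the next statement.

\begin{thm}[{\cite[Theorem 1.8]{KLP}}]\label{thm:convex}
The mm-boundary of every convex hypersurface in $\R^{n+1}$ vanishes.
\end{thm}

The question of \cite{PP} was later settled in general by Bru\`e, Mondino and Semola. Our method gives their answer as well.

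\begin{thm}[{\cite[Theorem 1.4]{BMS}}]\label{thm:general}
Every Alexandrov space without boundary has the Liouville property.
\end{thm}

\subsection{Idea of the proofs}
Send a pair of points $(x,y)$ at distance less than $r$ to the velocity of the geodesic which runs from $x$ to $y$ in time $r$. This turns the volume of $X\times X$ into a measure $\M_r$ on the tangent bundle. It lies below the Liouville measure, and the missing mass is essentially $\V_r$. Moreover, it is \emph{exactly} invariant under flowing for time $r$ and reversing the direction. Hence a step of length $r$ loses at most $o(r)$ of the measure of any set, and $t/r$ steps lose nothing in the limit. This is Theorem~\ref{thm:main}.

To show that $\V_r=o(r)$, we bound it by the integral of a product of two factors. One is an increment of a function of bounded variation and has integral $O(r)$. The other tends to zero near regular points. On a convex hypersurface such a bound holds pointwise. In a general space it appears after integration, since the linear terms cancel under the exchange of $x$ and $y$.

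\subsection{Relation to earlier proofs}
The use of the symmetry of $X\times X$, together with the Lipschitz bound for the exponential map, is due to \cite{KLP}. There it enters a proof by contradiction, after a dyadic reduction to small scales. The measure $\M_r$ replaces both steps by a single chain of inequalities.

The proof of Theorem~\ref{thm:convex} in \cite{KLP} relies on a structure theorem for mm-boundaries, \cite[Theorem 1.7]{KLP}. That theorem requires DC coordinates, a minimal derivative measure of the metric tensor, and a recursive covering argument based on Perelman's stability theorem. Our proof uses none of these. Lemma~\ref{lem:quad} below is a variant of the quadratic estimate \cite[Lemma 5.2]{KLP}. The authors mention, without giving the argument, that their estimate would suffice on its own.

In \cite{BMS}, Theorem~\ref{thm:general} is deduced from Theorem~\ref{thm:main} and the vanishing of the mm-boundary on non-collapsed RCD spaces without boundary. The latter result, which we do not reprove, uses harmonic splitting maps, second order calculus and quantitative coverings. We instead compare distances with lengths of coordinate segments, as in \cite[Proposition 6.1]{KLP}, and observe that the first order error estimated there cancels. The singular set is then removed inside the dynamical argument, so no quantitative covering theorem is needed. Similar gains from products of increments are familiar in the work on Onsager's conjecture \cite{CET}. For Gaussian averages of volumes, akin to the weighted average in Section~\ref{sec:Alex}, see \cite{FHS}.

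\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the background and proves a lemma on functions of bounded variation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Liou}, and Theorems~\ref{thm:convex} and~\ref{thm:first} in Section~\ref{sec:hyper}. Section~\ref{sec:Alex} is needed only for Theorem~\ref{thm:general}. No result of \cite{KLP} or \cite{BMS} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Alexandrov spaces}
Throughout, $X$ is a complete, locally compact geodesic space of dimension $n\ge1$ and of curvature at least $\kappa$, where $\kappa\le0$. Geodesics are locally minimizing and have constant speed. Balls $B(x,r)$ are open. A point $x$ is \emph{regular} if its tangent cone $T_x$ is isometric to $\R^n$, and $X_{reg}$ is the set of such points. The letter $C$ denotes constants independent of $r$.

We use the following standard facts; see \cite{BGP}, \cite{BBI} and \cite{OS}. The constant $C_0$ depends only on $n$ and $\kappa$.

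\begin{enumerate}
\item[(A1)] Geodesics do not branch and are determined by their initial vectors. A minimizing geodesic which remains minimizing beyond one of its ends is the only one with these ends.

\item[(A2)] The initial vectors of minimizing geodesics $[0,1]\to X$ issuing from $x$ form a closed star-shaped set $D_x\subset T_x$. The endpoint map $\exp_x\colon D_x\to X$ is onto and Lipschitz on bounded sets. If $E\subset D_x$ consists of vectors shorter than $r\le1$, then
\[\HH^n(\exp_x E)\le(1+C_0\cdot r^2)\cdot\HH^n(E).\]

\item[(A3)] (Bishop--Gromov.) Let $\bar b_r$ be the volume of an $r$-ball in the model space of curvature $\kappa$. The ratio $b_r(x)/\bar b_r$ is at most $1$ and does not increase with $r$. If $x$ is regular, it tends to $1$ as $r\to0$. In particular, $v_r\ge-C_0\cdot r^2$ for $r\le1$.

\item[(A4)] The set $X_{reg}$ is Borel and has full measure. If $X$ has no boundary, then $\HH^{n-1}(X\setminus X_{reg})=0$. If one inner point of a geodesic is regular, then all are, \cite{Pet}.

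\item[(A5)] The tangent cones at regular points form a Euclidean vector bundle $\pi\colon TX\to X_{reg}$. The initial vector of a minimizing geodesic starting in $X_{reg}$ depends continuously on the geodesic.
\end{enumerate}

By (A3), the measure $\V_r+C_0\cdot r^2\cdot\HH^n$ is non-negative. Testing it against cut-off functions, we see that the mm-boundary vanishes if and only if
\begin{equation}\label{eq:vanish}
\V_r(K)=o(r)
\end{equation}
for every compact set $K$. For the same reason, \eqref{eq:vanish} passes to compact subsets and to finite unions, so it can be checked locally.

\subsection{Geodesic flow}
The \emph{Liouville measure} on $TX$ is given by
\[\M(A)=\int\HH^n(A\cap T_x)\,d\HH^n(x).\]
Tangent vectors at non-regular points are negligible by definition, and we ignore them. We write $T^sK$ for the set of $\xi\in TX$ with $\pi(\xi)\in K$ and $|\xi|<s$.

If $\gamma$ is a geodesic on an open interval containing $0$ and $t$, and $\gamma'(0)=\xi\in TX$, set $\phi_t(\xi)=\gamma'(t)$. By (A1) and (A4), $\phi_t$ is a partially defined injective map of $TX$ to itself. It preserves norms. For real $\lambda\ne0$ we have
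\begin{equation}\label{eq:flow}
\phi_t(\lambda\cdot\xi)=\lambda\cdot\phi_{\lambda\cdot t}(\xi)
\quad\text{and}\quad
\phi_{s+t}(\xi)=\phi_t(\phi_s(\xi))
\end{equation}
whenever the right side is defined. For any $A\subset TX$, we denote by $\phi_t(A)$ the image of the part of $A$ on which $\phi_t$ is defined.

If $A$ is Borel, then so is $\phi_t(A)$. Indeed, we may assume $t>0$. Consider the curves $\gamma\colon[-\frac1k,t+\frac1k]\to X$ with $\gamma(0)\in X_{reg}$ which are minimizing geodesics on all subintervals of length $\frac1k$. They form a Borel set in the space of curves. On this set, $\gamma\mapsto\gamma'(0)$ and $\gamma\mapsto\gamma'(t)$ are continuous and injective. Such maps send Borel sets to Borel sets, \cite[Theorem 15.1]{Kec}, and it remains to take the union over $k\in\mathbb N$. In particular, the domain $\phi_{-t}(TX)$ of $\phi_t$ is Borel.

Let $\G$ be the set on which all $\phi_t$ are defined. The Liouville property means that $\M(TX\setminus\G)=0$ and that every $\phi_t\colon\G\to\G$ preserves $\M$.

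\subsection{Functions of bounded variation}
Let $O\subset\R^n$ be open. A map $u\in L^1_{loc}(O,\R^m)$ belongs to $BV_{loc}$ if its distributional derivative $Du$ is a Radon measure. In this case $|Du|$ vanishes on $\HH^{n-1}$-null sets, \cite[Lemma 3.76]{AFP}. The gradient of a convex function belongs to $BV_{loc}$, \cite[Theorem 6.8]{EG}.

\begin{lem}\label{lem:BV}
Let $u\in BV_{loc}(O,\R^m)$, let $Q\subset O$ be compact and let $R>0$. Let $w_r\colon Q\to[0,\infty)$ be uniformly bounded Borel functions. Assume that, for $\HH^{n-1}$-almost every $y\in Q$, we have $w_r(x)\to0$ as $(x,r)\to(y,0)$. Then
\[
\sup_{|h|\le R\cdot r}\ \int_Q w_r(x)\cdot|u(x+h)-u(x)|\,dx=o(r).
\]
\end{lem}

\begin{proof}
Let $w_r^*(y)$ be the supremum of $w_r(x)$ over all $x\in Q$ with $|x-y|<2R\cdot r$, and $0$ if there is no such $x$. For small $r$, these functions are lower semicontinuous, uniformly bounded and supported in a fixed compact subset of $O$. They tend to $0$ almost everywhere with respect to $|Du|$. Hence $\int w_r^*\,d|Du|\to0$.

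Let $u_\delta=\eta_\delta*u$ be a mollification at scale $\delta<R\cdot r$. Then
\[
|u_\delta(x+h)-u_\delta(x)|\le|h|\cdot\int_0^1\!\!\int\eta_\delta(x+t\cdot h-y)\,d|Du|(y)\,dt .
\]
For $x\in Q$ and $|h|\le R\cdot r$, we have $w_r(x)\le w_r^*(y)$ wherever the integrand is non-zero. Multiply by $w_r(x)$, integrate over $Q$ and let $\delta\to0$. This bounds the integral in the lemma by $R\cdot r\cdot\int w_r^*\,d|Du|$.
\end{proof}

\section{Liouville measure and geodesics}\label{sec:Liou}

\subsection{An invariant measure}
Fix a regular point $x$. Each ray in $T_x$ contains at most one vector $\xi\in D_x$ such that $\lambda\cdot\xi\notin D_x$ for all $\lambda>1$. These vectors form a null set, and so do their images under $\exp_x$. Thus, for almost every $y$, a minimizing geodesic from $x$ to $y$ remains minimizing beyond $y$. The pairs $(x,y)\in X\times X$ with this extension property form a $\sigma$-compact set.

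Let $P$ be the set of pairs $(x,y)$ of distinct regular points such that both $(x,y)$ and $(y,x)$ have the extension property. It is a symmetric Borel set of full measure. For $(x,y)\in P$, let $L_r(x,y)\in T_x$ be the initial vector of the unique minimizing geodesic $[0,r]\to X$ from $x$ to $y$. The map $L_r$ is continuous on $P$. Since the geodesic extends at both ends,
\begin{equation}\label{eq:swap}
-\phi_r(L_r(x,y))=L_r(y,x).
\end{equation}

For $0<r\le1$, set $c_r=(1+C_0\cdot r^2)^{-1}$ and define a measure on $TX$ by
\[
\M_r(A)=\frac{c_r}{r^n}\cdot(\HH^n\otimes\HH^n)\{(x,y)\in P:\ d(x,y)<r,\ L_r(x,y)\in A\}.
\]

\begin{lem}\label{lem:Mr}
For every Borel set $A\subset TX$, every compact set $K\subset X$ and every $0<s\le1$, the following hold.
\begin{enumerate}
\item[(a)] $\M_r(A)\le\M(A)$.
\item[(b)] $\M_r(-\phi_r(A))=\M_r(A)$.
\item[(c)] $(\M-\M_r)(T^sK)=\omega_n\cdot s^n\cdot\V_{s\cdot r}(K)+O(r^2)$.
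\end{enumerate}
\end{lem}

\begin{proof}
Since $y=\exp_x(r\cdot L_r(x,y))$, statement (a) follows by integrating (A2) over $x$. By \eqref{eq:swap} and the injectivity of $\phi_r$, we have $L_r(x,y)\in A$ if and only if $L_r(y,x)\in-\phi_r(A)$. Exchanging $x$ and $y$ preserves the product measure, which gives (b). For (c), subtract
\[
\M_r(T^sK)=\frac{c_r}{r^n}\cdot\int_Kb_{s\cdot r}\,d\HH^n=c_r\cdot\omega_n\cdot s^n\cdot\big(\HH^n(K)-\V_{s\cdot r}(K)\big)
\]
from $\M(T^sK)=\omega_n\cdot s^n\cdot\HH^n(K)$.
\end{proof}

Set $e_r(K)=(\M-\M_r)(T^1K)$. By (c), condition \eqref{eq:vanish} means that $e_r(K)=o(r)$. The map $\xi\mapsto-\xi$ preserves $\M$. Hence, for any Borel set $A\subset T^1K$, statements (a) and (b) give
\begin{equation}\label{eq:step}
\M(\phi_r(A))\ge\M_r(-\phi_r(A))=\M_r(A)\ge\M(A)-e_r(K).
\end{equation}

\subsection{The Liouville property}
One inequality suffices for both the existence of the flow and the invariance of the measure.

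\begin{lem}\label{lem:onesided}
Assume that $\M(\phi_t(A))\ge\M(A)$ for all $t>0$, all compact $K_0\subset X$ and all Borel sets $A\subset T^1K_0$. Then $X$ has the Liouville property.
\end{lem}

\begin{proof}
By the first identity in \eqref{eq:flow} and exhaustion, the inequality holds for all $t\ne0$ and all Borel sets $A\subset TX$. If $A$ is the set where $\phi_t$ is undefined, then $\phi_t(A)$ is empty, so $\M(A)=0$. Letting $t$ run through the non-zero integers, we see that $\G$ has full measure. For Borel $A\subset\G$,
\[\M(A)=\M(\phi_{-t}(\phi_t(A)))\ge\M(\phi_t(A))\ge\M(A).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t$, $K_0$ and $A$ as in Lemma~\ref{lem:onesided}, and let $K$ be the closed $t$-neighborhood of $K_0$. For a large integer $N$, set $r=t/N$, $A_0=A$ and $A_{j+1}=\phi_r(A_j)$. The sets $A_0,\dots,A_N$ lie in $T^1K$, and $A_N\subset\phi_t(A)$. Applying \eqref{eq:step} $N$ times, we get
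\[\M(\phi_t(A))\ge\M(A)-\tfrac tr\cdot e_r(K).\]
The last term tends to $0$ as $N\to\infty$, and Lemma~\ref{lem:onesided} applies.
\end{proof}

\section{Convex hypersurfaces}\label{sec:hyper}

Let $X$ be the boundary of a closed convex set $Z\subset\R^{n+1}$ with non-empty interior. We assume that $X$ is connected and give it the intrinsic metric. It is classical that $X$ is an Alexandrov space of non-negative curvature without boundary. By (A3), $v_r$ takes values in $[0,1]$ and does not decrease with $r$.

\subsection{A quadratic estimate}

\begin{lem}\label{lem:quad}
Let $\nu$ be an outer unit normal of $Z$ at $p\in X$. Suppose that $|\nu'-\nu|\le\theta$ for all outer unit normals $\nu'$ at points of the intrinsic ball $B(p,r)$. Then $v_r(p)\le n\cdot\theta^2$.
\end{lem}

\begin{proof}
We may assume that $p=0$ and $\theta<1$. Let $H=\nu^\perp$, let $\pr\colon\R^{n+1}\to H$ be the orthogonal projection, and let $\Pi\colon H\to X$ send a point to the nearest point of $Z$. Neither map increases lengths of curves.

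Take $w\in H$ with $|w|<r$. Then $\Pi(w)\in B(p,r)$, and $w-\Pi(w)=\ell\cdot\nu'$ for some $\ell\ge0$ and some outer unit normal $\nu'$ at $\Pi(w)$. Since $0\in Z$, we have $\langle\Pi(w),\nu'\rangle\ge0$. Therefore
\[\ell\le\langle w,\nu'\rangle=\langle w,\nu'-\nu\rangle\le\theta\cdot|w|,\]
and
\[|w-\pr\Pi(w)|=\ell\cdot|\pr(\nu'-\nu)|\le\theta^2\cdot|w|.\]

Let $z\in H$ satisfy $|z|=(1-\theta^2)\cdot s$ with $s<r$. The map $w\mapsto z+w-\pr\Pi(w)$ sends the closed $s$-ball around $0$ in $H$ to itself. By Brouwer's theorem it has a fixed point $w$, and then $z=\pr\Pi(w)$. So $\pr(B(p,r))$ contains an open ball of radius $(1-\theta^2)\cdot r$, and $1-v_r(p)\ge(1-\theta^2)^n\ge1-n\cdot\theta^2$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Locally, $X$ is the graph of a Lipschitz convex function $f$ on an open ball $O\subset\R^n$. We identify $O$ with this graph; the identification is bi-Lipschitz and $|x-y|\le d(x,y)$. It suffices to prove \eqref{eq:vanish} for a compact set $Q\subset O$. Below, $r$ is small.

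Let $f$ be differentiable at $x\in Q$. The function
\[F(h)=f(x+h)-f(x)-\langle\nabla f(x),h\rangle\]
is convex and non-negative. If $\zeta$ is a subgradient of $F$ at a point $y$ with $|y|<r$, then $F(y+h)\ge\max\{\langle\zeta,h\rangle,0\}$. Integration over $|h|<r$ gives
\[|\zeta|\le\frac C{r^{n+1}}\cdot\int_{|h|<2r}F(h)\,dh.\]
By convexity, $F(h)\le|h|\cdot|\nabla f(x+h)-\nabla f(x)|$ for almost every $h$. The outer unit normals of the graph are $1$-Lipschitz functions of the subgradients of $f$. Hence Lemma~\ref{lem:quad} applies at $x$ with
\[\theta=\frac C{r^n}\cdot\int_{|h|<2r}|\nabla f(x+h)-\nabla f(x)|\,dh.\]
We use its conclusion in the form $v_r(x)\le\sqrt{n\cdot v_r(x)}\cdot\theta$. Integrating over $Q$, we obtain
\begin{equation}\label{eq:convex}
0\le\V_r(Q)\le C\cdot\sup_{|h|\le2r}\int_Q\sqrt{v_r(x)}\cdot|\nabla f(x+h)-\nabla f(x)|\,dx.
\end{equation}

For every $s>0$, the function $v_s$ is upper semicontinuous, and $v_r\le v_s$ for $r\le s$. Thus
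\[\limsup_{(x,r)\to(y,0)}v_r(x)\le\inf_{s>0}v_s(y).\]
The right side is zero if $y$ is regular, hence for $\HH^{n-1}$-almost every $y$, by (A4). Lemma~\ref{lem:BV}, with $u=\nabla f$ and $w_r=\sqrt{v_r}$, shows that the right side of \eqref{eq:convex} is $o(r)$.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves Theorem~\ref{thm:first}.

\section{Alexandrov spaces}\label{sec:Alex}

In this section $X$ is an arbitrary Alexandrov space without boundary.

\subsection{Charts}
We need one more classical result, the existence of a Riemannian structure. Each regular point has an open neighborhood $U$ which can be identified with an open subset of $\R^n$ by a bi-Lipschitz map, and on $U\cap X_{reg}$ there is a field of scalar products $g_x$ with the following properties.

\begin{enumerate}
\item[(B1)] The field $g$ is continuous on $U\cap X_{reg}$, and there is $R\ge1$ such that $R^{-2}\cdot|h|^2\le g_x(h,h)\le R^2\cdot|h|^2$.
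\item[(B2)] The length of a Lipschitz curve in $U\cap X_{reg}$ equals its $g$-length. On $U$ we have $\HH^n=\rho\,dx$, where $\rho=\sqrt{\det g}$.
\item[(B3)] The coefficients of $g$ belong to $BV_{loc}(U)$.
\end{enumerate}

The first two properties are due to Otsu and Shioya \cite{OS}, and the third to Perelman \cite[4.2]{Per}. A detailed account is given in the last section of \cite{AB}. We call such a neighborhood $U$ a \emph{chart}.

\subsection{Cancellation of the linear terms}

\begin{prop}\label{prop:chart}
If $Q$ is a compact subset of a chart $U$, then $\V_r(Q)=o(r)$.
\end{prop}

\begin{proof}
Choose a Lipschitz function $\psi\colon U\to[0,1]$ with compact support which equals $1$ on $Q$. Let $Q'\subset U$ be a compact neighborhood of its support. Below, $r$ is small, and double integrals $dx\,dh$ are taken over $x\in Q'$ and $|h|<R$.

Let $w_r(x)$ be the oscillation of $g$ on the regular points $x'\in U$ with $|x'-x|<2R\cdot r$. By (A4), (B1) and (B3), Lemma~\ref{lem:BV} applies to $u=g$ and these weights. It yields
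\begin{equation}\label{eq:L2}
\sup_{0\le s\le r}\iint|g_{x+s\cdot h}-g_x|^2\,dx\,dh=o(r).
\end{equation}

For a function $a(x,h)$, write $\Delta_sa(x,h)=a(x+s\cdot h,h)-a(x,h)$.

\medskip
\emph{Claim:} Let $a=\psi(x)\cdot\alpha(g_x,h)$ and $b=\beta(g_x,h)$, where $\alpha$ and $\beta$ are locally Lipschitz and even in $h$. Then, uniformly in $0\le s\le r$,
\[\iint a\cdot\Delta_sb\;dx\,dh=o(r).\]

The substitution $(x,h)\mapsto(x+s\cdot h,-h)$ preserves $dx\,dh$ and turns the integrand into $-a(x+s\cdot h,h)\cdot\Delta_sb(x,h)$. Both integrands vanish for $x\notin Q'$. Averaging them, we get
\[\iint a\cdot\Delta_sb\;dx\,dh=-\frac12\cdot\iint\Delta_sa\cdot\Delta_sb\;dx\,dh.\]
Since $|\Delta_sa\cdot\Delta_sb|\le C\cdot(r^2+|g_{x+s\cdot h}-g_x|^2)$, the Claim follows from \eqref{eq:L2}.

\medskip
Now set
\[q=q(x,h)=g_x(h,h),\qquad\bar q=q+\int_0^1\Delta_{t\cdot r}\,q\;dt.\]
By (A4), for each $h\ne0$ almost every line parallel to $h$ contains no non-regular point of $U$. So (B2) and the Cauchy--Schwarz inequality give
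\[d(x,x+r\cdot h)^2\le r^2\cdot\bar q\]
for almost all $(x,h)$.

Consider the non-increasing function $k(\tau)=(\max\{1-\tau,0\})^2$, and define $\Phi(\xi)=\psi(\pi(\xi))\cdot k(|\xi|^2)$ on $TX$. Note that $k(q)=0$ for $|h|\ge R$. By the definitions of $\M$ and $\M_r$, with the substitution $y=x+r\cdot h$ in the second line,
\begin{align*}
\int\Phi\,d\M&=\iint\psi(x)\cdot\rho(x)^2\cdot k(q)\,dx\,dh,\\
\int\Phi\,d\M_r&\ge c_r\cdot\iint\psi(x)\cdot\rho(x)\cdot\rho(x+r\cdot h)\cdot k(\bar q)\,dx\,dh.
\end{align*}
Since $k'$ is Lipschitz, Taylor's formula gives, with $\rho=\rho(x)$,
\begin{align*}
\rho(x+r\cdot h)\cdot k(\bar q)\ge{}&\rho\cdot k(q)+k(q)\cdot\Delta_r\rho+\rho\cdot k'(q)\cdot\int_0^1\Delta_{t\cdot r}\,q\;dt\\
&-C\cdot\big(|\Delta_r\rho|^2+|\bar q-q|^2\big).
\end{align*}
Multiply by $\psi\cdot\rho$ and integrate. The first term gives $\int\Phi\,d\M$. The second gives $o(r)$ by the Claim with $a=\psi\cdot\rho\cdot k(q)$ and $b=\rho$. So does the third, with $a=\psi\cdot\rho^2\cdot k'(q)$ and $b=q$. The last gives $o(r)$ by \eqref{eq:L2}. As $c_r=1+O(r^2)$ and $\M_r\le\M$, we conclude that
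\[\int\Phi\,d(\M-\M_r)=o(r).\]
The function $\Phi$ is non-negative and exceeds $\frac12$ on $T^{1/2}Q$. Hence $(\M-\M_r)(T^{1/2}Q)=o(r)$, and Lemma~\ref{lem:Mr}(c) gives $\V_{r/2}(Q)=o(r)$.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $S$ be the set of points not contained in any chart. It is closed, and $\HH^{n-1}(S)=0$ by (A4). Proposition~\ref{prop:chart} shows that $e_r(Q)=o(r)$ for every compact set $Q\subset X\setminus S$. We repeat the proof of Theorem~\ref{thm:main}, discarding at each step the vectors which come close to $S$.

Take $t$, $K_0$, $A$ and $K$ as in that proof, and fix $\eps>0$. Cover $S\cap K$ by finitely many balls $B(x_i,s_i)$ with $s_i<1$ and $\sum s_i^{n-1}<\eps$. Let $Q$ be the complement of these balls in $K$. For $r=t/N$, set
\[A_0=A\cap T^1Q,\qquad A_{j+1}=\phi_r(A_j)\cap T^1Q.\]
Then $A_j\subset\phi_{j\cdot r}(A)$ for $j\ge1$, and $\M(A_0)\ge\M(A)-C\cdot\eps$. Here and below, $C$ depends only on $n$ and $\kappa$.

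For $j<N$, a vector in $\phi_r(A_j)\setminus A_{j+1}$ has its footpoint in $K\setminus Q$, at distance less than $r$ from $Q$. This footpoint therefore lies in one of the shells $B(x_i,s_i)\setminus B(x_i,s_i-r)$, where a ball of non-positive radius is empty. By (A3), the volume of this shell is at most that of the corresponding shell in the model space, hence at most $C\cdot r\cdot s_i^{n-1}$. Together with \eqref{eq:step}, this gives
\[\M(A_{j+1})\ge\M(A_j)-e_r(Q)-C\cdot r\cdot\eps.\]
Summing over $j$, we obtain
\[\M(\phi_t(A))\ge\M(A)-\tfrac tr\cdot e_r(Q)-C\cdot(1+t)\cdot\eps.\]
Let $N\to\infty$ and then $\eps\to0$, and apply Lemma~\ref{lem:onesided}.
\end{proof}

\section{Comments}

\subsection{The mm-boundary on the singular set}
The proof of Theorem~\ref{thm:general} shows that the mm-boundary vanishes away from a closed $\HH^{n-1}$-null set $S$, and never estimates it near $S$. By \cite[Theorem 1.7]{KLP}, the measures $\V_r/r$ are locally uniformly bounded and their limits do not charge such a set. Combined with that theorem, Proposition~\ref{prop:chart} therefore also gives the vanishing of the mm-boundary on every Alexandrov space without boundary, conjectured in \cite{KLP} and first proved in \cite{BMS}.

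\subsection{Regularity of charts}
In \cite[Section 8]{KLP} it is asked whether one can find coordinates in which the metric tensor is of class $W^{1,1}$, since this would force the mm-boundary to vanish. Our argument leaves that question open. Of (B3) it uses only the consequence \eqref{eq:L2}, which tolerates a singular part of $Dg$ as long as $g$ has no jumps.

\end{document}
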